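\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\MAN}{\mathsf{MAN}}
\newcommand{\AFF}{\mathsf{AFF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Classifying Tangent Structures in Differential Geometry\\ and Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all tangent structures on the category of smooth manifolds, without assuming locality, preservation of products, or negatives. Apart from the trivial one, they correspond to finite-dimensional real Lie algebras: the structure attached to $\g$ sends $M$ to $TM\times\g$, and its canonical flip records the bracket. In particular, the classical tangent bundle gives the only non-trivial Cartesian tangent structure. For affine schemes over a field, we determine the tangent structures whose functor preserves limits. There are two in characteristic zero, while in positive characteristic there is one more for each Frobenius kernel of the additive group. Both proofs adapt the method by which Cruttwell and Lemay extract a module from the lift of a differential bundle.
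\end{abstract}

\tableofcontents

\section{Introduction}

Do the axioms of a tangent category determine what a tangent vector is? These axioms, due to Rosick\'y \cite{Ros} and generalized by Cockett and Cruttwell \cite{CC}, were modelled on the tangent bundle of a smooth manifold. However, they ask only for an endofunctor and five natural transformations. They do not mention real numbers or open sets, and the ``tangent spaces'' they provide are merely commutative monoids. So one would like to know which other structures on manifolds satisfy them. This paper gives the complete list.

Two partial answers to questions of this kind are available.
\begin{itemize}
\item On manifolds, a bundle functor which is local and preserves products is a Weil functor, by work of Eck, Kainz and Michor, and Luciano \cite{Eck,KM,Luc}; see \cite[Chapter VIII]{KMS}. For a tangent structure with these two properties, a dimension count then leaves only the identity functor and the classical tangent functor. We regard this case as known. Neither property is among the axioms.
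\item Lanfranchi and Lemay \cite{LL} asked whether affine schemes carry non-trivial tangent structures other than the one given by K\"ahler differentials. They settled the \emph{representable} case: over a principal ideal domain, there are no others.
\end{itemize}
To our knowledge, the general problem was open in both settings. We solve it for manifolds, and we solve it for affine schemes over a field under the assumption that limits are preserved. Our main results are:
\begin{itemize}
\item Theorem \ref{thm:man}: Every non-trivial tangent structure on smooth manifolds is isomorphic to one of the form $M\mapsto TM\times\g$, for a finite-dimensional real Lie algebra $\g$ which is unique up to isomorphism. Every such Lie algebra occurs. We also determine all morphisms between these structures.
\item Corollary \ref{cor:cart}: Every tangent structure on smooth manifolds has negatives, and exactly two of them are Cartesian.
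\item Theorem \ref{thm:aff}: On affine schemes over a field $k$, the tangent structures whose functor preserves limits are the trivial one, the K\"ahler one and, if $k$ has characteristic $\mathfrak p>0$, one non-representable structure for each group scheme $\alpha_{\mathfrak p^r}$ with $r\geq1$.
\end{itemize}

Our method comes from the classification of differential bundles by Cruttwell and Lemay \cite{CL}. A differential bundle is not assumed to have any scalar multiplication. For a differential bundle $\Spec E$ in affine schemes, they compose the lift $\lambda$ with the universal derivation to obtain an operator $\mathsf D_\lambda$ on $E$. This operator is idempotent, kills products of functions which vanish on the zero section, and has a module as its image. The universality of the lift then shows that $E$ is the symmetric algebra of that module. We cannot apply their theorem, or MacAdam's analogue for manifolds \cite{Mac}, because both concern a tangent structure which is already known. But the operator can be defined for an unknown tangent structure (Lemma \ref{lem:D}). On manifolds, it produces the scalar multiplication on the fibres and rules out any non-invertible elements or extra components. On affine schemes, its idempotence forces the fibre over the line to have at most one coordinate.

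Some other ingredients also have a history. The flip that we put on $TM\times\g$ is the canonical involution of a Lie algebroid \cite{LMM}, and the relationship between its braid relation and the Jacobi identity is due to Burke and MacAdam \cite{BM}. Lemma \ref{lem:dim} uses the cross-effects of Eilenberg and Mac Lane \cite{EM}. Lemma \ref{lem:smooth} is an automatic smoothness result of the kind proved by Epstein and Thurston \cite{ET}, although we give a direct proof.

\paragraph{Outline:} Section \ref{sec:back} recalls the axioms and introduces the linearization operator. Section \ref{sec:man} treats manifolds and Section \ref{sec:aff} treats affine schemes. Section \ref{sec:future} lists some questions which remain open.

\paragraph{Conventions:} Composition is written in the classical order. Manifolds are smooth, Hausdorff, second countable, finite-dimensional, and without boundary. We write $\MAN$ for their category and $\ast$ for the point. The proofs work whether or not components of different dimensions are allowed. The letter $T$ denotes the classical tangent functor, and $S$ denotes the functor of an arbitrary tangent structure. Algebras are commutative and unital, except of course for Lie algebras.

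\section{Background}\label{sec:back}

Since we will use nearly every axiom of a tangent structure, we state them all. We then build the operator on which the rest of the paper depends.

\subsection{Tangent Structures and Their Morphisms}

\begin{definition}\cite[Definition 2.3]{CC} A \textbf{tangent structure} on a category consists of an endofunctor $S$ and natural transformations $p:S\to1$, $0:1\to S$, $+:S_2\to S$, $\ell:S\to S^2$, and $c:S^2\to S^2$ such that:
\begin{enumerate}[(T1)]
\item The pullback $S_nM$ of $n$ copies of $p_M$ exists and is preserved by each $S^m$, and $(p_M,+_M,0_M)$ is a commutative monoid over $M$;
\item The \textbf{vertical lift} $\ell$ is a morphism of monoid bundles from $(p,+,0)$ to $(Sp,S+,S0)$ covering $0$;
\item The \textbf{canonical flip} $c$ is a morphism of monoid bundles from $(Sp,S+,S0)$ to $(p_S,+_S,0_S)$ covering the identity;
\item We have $c\circ c=1$, $c\circ\ell=\ell$, $S\ell\circ\ell=\ell_S\circ\ell$, and
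\[ c_S\circ Sc\circ\ell_S=S\ell\circ c, \qquad Sc\circ c_S\circ Sc=c_S\circ Sc\circ c_S; \]
\item The map $\nu=S(+)\circ\langle\ell\circ\pi_1,0_S\circ\pi_2\rangle:S_2M\to S^2M$ is the equalizer of $Sp$ and $0\circ p\circ Sp$.
\end{enumerate}
It is \textbf{Cartesian} if $S$ preserves finite products, and it \textbf{has negatives} if the monoids in (T1) are groups. The \textbf{trivial} tangent structure has $S=1$.
\end{definition}

Since $c\circ\ell=\ell$, the lift satisfies $p_S\circ\ell=0\circ p$ and is additive for $+_S$ as well. Moreover, $p_S\circ\nu=\pi_2$ and $\nu(a,0)=\ell(a)$. Thus (T5) implies the following, which we call \textbf{universality}: $\ell$ is monic, and a map $\xi$ into $S^2M$ factors through $\ell$ precisely when $p_S\circ\xi$ and $Sp\circ\xi$ both factor through $0$.

\begin{definition} A \textbf{morphism} between two tangent structures on the same category is a natural transformation $\varphi:S\to S'$ which commutes with $p$, $0$, and $+$, and satisfies $\ell'\circ\varphi=\varphi^{(2)}\circ\ell$ and $c'\circ\varphi^{(2)}=\varphi^{(2)}\circ c$, where $\varphi^{(2)}=\varphi_{S'}\circ S\varphi$.
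\end{definition}

For example, there is always the \textbf{zero morphism} $0'\circ p$. A tangent structure in which $p$ is invertible is isomorphic, via $p$, to the trivial one.

\subsection{Linearization}

Fix a tangent structure and an object $M$, and put $E=SM$ and $E_2=S_2M$. A \textbf{fibre map} is a map $f:E\to E$ with $p\circ f=p$ and $f\circ0=0$. Fibre maps can be added and composed, and we write $0$ for the fibre map $0\circ p$. By universality, there is a unique map $D(f):E\to E$ such that
\[ \ell\circ D(f)=S(f)\circ\ell. \]
We call it the \textbf{linearization} of $f$. It is our counterpart of the operator $\mathsf D_\lambda$ of \cite{CL}, and part (iii) below is the counterpart of the product rule.

\begin{lemma}\label{lem:D} Let $f$ and $g$ be fibre maps.
\begin{enumerate}[(i)]
\item $D(f)$ is an additive fibre map, $D(1)=1$, $D(0)=0$, and $D(f\circ g)=D(f)\circ D(g)$;
\item $D(f+g)=D(f)+D(g)$;
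\item If $F:E_2\to E$ is a map over $M$ with $F(a,0)=0=F(0,a)$, then the fibre map $a\mapsto F(a,a)$ has linearization $0$.
\end{enumerate}
\end{lemma}
\begin{proof} Part (i) holds because $\ell$ is monic, $\ell$ and $S(f)$ are additive for $+_S$, and $S(0\circ p)\circ\ell=S0\circ0\circ p=\ell\circ0\circ p$.

For the other parts, let $\Delta,j_1,j_2:E\to E_2$ send $a$ to $(a,a)$, $(a,0)$, and $(0,a)$. We claim that
\[ S(\Delta)\circ\ell=S(j_1)\circ\ell+S(j_2)\circ\ell, \]
where the sum is $+_{E_2}$. Since $S$ preserves the pullback $E_2$, this can be checked after applying the additive maps $S\pi_1$ and $S\pi_2$. It then reads $\ell=\ell+\ell\circ0\circ p$, which is true. Applying $S(F)$, we obtain
\[ D(F\circ\Delta)=D(F\circ j_1)+D(F\circ j_2) \]
for every $F:E_2\to E$ over $M$ with $F(0,0)=0$. This gives (iii), and taking $F(a,b)=f(a)+g(b)$ gives (ii).
\end{proof}

\section{Tangent Structures on Smooth Manifolds}\label{sec:man}

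In this section, we classify the tangent structures on $\MAN$. We first construct one from each Lie algebra (Lemma \ref{lem:lie}). In the other direction, we show that the tangent bundles of any tangent structure are vector bundles (Proposition \ref{prop:vb}). We then identify the functor (Lemma \ref{lem:smooth}) and read off a Lie bracket from the flip (Proposition \ref{prop:normal}).

\subsection{From Lie Algebras to Tangent Structures}\label{sec:coords}

Let $V$ be a finite-dimensional vector space. Put $SM=TM\times V$ and $Sf=Tf\times1_V$, and let $p$, $0$, and $+$ come from the evident vector bundle structure over $M$.

We will use the following coordinates. For $U\subseteq\R^n$ open, put $W=\R^n\times V$, so that $SU=U\times W$. An element of $S^2U=T(U\times W)\times V$ consists of a point $(x,w_1)$, a tangent vector $(\dot x,w_{12})$, and an element $a\in V$. Setting $w_2=(\dot x,a)$ and suppressing $x$, we write it as $(w_1,w_2,w_{12})\in W^3$. Then:
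\begin{itemize}
\item $p_S$ keeps $w_1$, and $+_S$ adds the pairs $(w_2,w_{12})$ with $w_1$ fixed;
\item $Sp$ keeps $w_2$, and $S+$ adds the pairs $(w_1,w_{12})$ with $w_2$ fixed.
\end{itemize}
Similarly, an element of $S^3U$ consists of a point of $S^2U$, a tangent vector $(\dot x,w_{13},w_{23},w_{123})$, and an element $a\in V$. Setting $w_3=(\dot x,a)$, we write it as $(w_1,w_2,w_3;w_{12},w_{13},w_{23};w_{123})$.

Now let $[-,-]$ be an antisymmetric bilinear operation on $V$. Extend it to $W$ by $[(v,a),(v',a')]=(0,[a,a'])$, and define
\begin{equation}\label{eq:lc}
\ell(w)=(0,0,w), \qquad c(w_1,w_2,w_{12})=(w_2,w_1,w_{12}+[w_1,w_2]).
\end{equation}
Under the identification $S^2M=T^2M\times V^3$, these are the products of the classical lift and flip with maps involving only $V$. So they are globally defined and natural.

\begin{lemma}\label{lem:lie} These data form a tangent structure on $\MAN$ if and only if $[-,-]$ satisfies the Jacobi identity.
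\end{lemma}
\begin{proof} The functor $S$ preserves submersions and pullbacks along them, because $T$ does. This gives (T1). Axioms (T2) and (T3) follow from (\ref{eq:lc}) and the bilinearity of the bracket. We have $\nu(w,w')=(w',0,w)$, which is a diffeomorphism onto the closed submanifold $\{w_2=0\}$, so (T5) holds.

For (T4), we have $c\circ\ell=\ell$ by inspection and $c\circ c=1$ by antisymmetry. The maps in the remaining equations are
\begin{equation}\label{eq:lifts}
\ell_S(u,v,w)=(u,0,0;0,0,v;w), \qquad S\ell(u,v,w)=(0,0,v;u,0,0;w),
\end{equation}
and, on a general element $\xi=(x_1,x_2,x_3;P,Q,R;w)$ of $W^7$,
\begin{align*}
Sc(\xi)&=(x_2,x_1,x_3;\,P+[x_1,x_2],R,Q;\,w+[Q,x_2]+[x_1,R]),\\
c_S(\xi)&=(x_1,x_3,x_2;\,Q,P,R+[x_2,x_3];\,w).
\end{align*}
It follows that $S\ell\circ\ell=\ell_S\circ\ell$, and that $c_S\circ Sc\circ\ell_S$ and $S\ell\circ c$ both send $(u,v,w)$ to $(0,0,u;v,0,0;w+[u,v])$.

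Lastly, the two sides of the braid relation send $\xi$ to elements whose first six coordinates are
\[ (x_3,x_2,x_1;\,R+[x_2,x_3],\,Q+[x_1,x_3],\,P+[x_1,x_2]). \]
Their last coordinates are
\begin{align*}
Sc\circ c_S\circ Sc:&\quad w+[x_1,R]+[P,x_3]+[[x_1,x_2],x_3]+[x_2,[x_1,x_3]],\\
c_S\circ Sc\circ c_S:&\quad w+[x_1,R]+[P,x_3]+[x_1,[x_2,x_3]].
\end{align*}
These agree for all $\xi$ precisely when the Jacobi identity holds.
\end{proof}

For a Lie algebra $\g$, we write $S_\g$ for the resulting tangent structure. The classical tangent structure is the case $\g=0$.

\subsection{From Tangent Structures to Vector Bundles}

Now fix an arbitrary tangent structure on $\MAN$, and write $S_xM=p_M^{-1}(x)$.

\begin{lemma} Each $p_M:SM\to M$ is a submersion.
\end{lemma}
\begin{proof} By Sard's theorem, every component of $M$ contains a regular value of $p_M$. For a diffeomorphism $f$ of $M$, the map $S(f)$ is a diffeomorphism covering $f$, so $f$ preserves the set of regular values. The diffeomorphisms act transitively on each component.
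\end{proof}

Therefore $S_nM$ is the usual fibre product, and $S_xM$ is a manifold with a smooth commutative monoid structure. By the implicit function theorem, its invertible elements form an open subset, which is a Lie group. Let $S_x^\circ M$ be the identity component of this group. A smooth monoid homomorphism preserves these subgroups, and is determined on them by its derivative at zero.

The next lemma replaces the usual locality assumption.

\begin{lemma}\label{lem:local} Let $F$ be any functor from pointed manifolds to finite-dimensional vector spaces. If $f,g:(M,x)\to(M',x')$ agree near $x$, then $F(f)=F(g)$.
\end{lemma}
\begin{proof} Let $U$ be an open neighbourhood of $x$ on which $f=g$. Choose a smooth $\theta:M\to[0,1]$ with $\theta(x)=0$ and $\theta=1$ outside $U$. Consider the open subset
\[ N=(U\times\R)\cup\bigcup_{m\in\mathbb Z}M\times(m-\tfrac13,m+\tfrac13) \]
of $M\times\R$, with base point $(x,0)$. For $n\geq0$ and $m\geq1$, define pointed maps $i_n:M\to N$ and $r_m:N\to M'$ by
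\[ i_n(y)=(y,n\theta(y)), \qquad r_m(y,t)=\begin{cases} f(y)&\text{if }|t-m|<\frac13,\\ g(y)&\text{otherwise.}\end{cases} \]
The map $r_m$ is smooth, since it is given by a single formula on each of the open sets defining $N$. The composite $r_m\circ i_n$ is $f$ if $m=n$, and is $g$ otherwise. So for $m,n\geq1$,
\[ F(r_m)\circ\big(F(i_n)-F(i_0)\big)=\delta_{mn}\big(F(f)-F(g)\big). \]
If $F(f)\xi\neq F(g)\xi$ for some $\xi$, then the vectors $F(i_n)\xi-F(i_0)\xi$ for $n\geq 1$ are linearly independent. This is impossible, since $F(N)$ is finite-dimensional.
\end{proof}

Every germ of a pointed map has a globally defined representative, by a chart and a cutoff function. So such a functor $F$ also sends maps which are local diffeomorphisms at the base point to isomorphisms. Taking $F(M,x)$ to be the Lie algebra of $S_x^\circ M$, we obtain:
\begin{equation}\label{eq:local}
\text{if $f$ and $g$ agree near $x$, then $S(f)=S(g)$ on $S_x^\circ M$.}
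\end{equation}

Fix $M$, and write $E=SM$, $E_x=S_xM$, $E_x^\circ=S_x^\circ M$, and $E^\circ=\bigcup_xE_x^\circ$. Note that $\ell$ maps $E_x^\circ$ into $S^\circ_{0_x}E$.

\begin{lemma} The set $E^\circ$ is open in $E$, and is a vector bundle over $M$ with addition $+$.
\end{lemma}
\begin{proof} We first show that $E_x^\circ$ is torsion-free. For $n\geq1$, let $\mu$ be the fibre map $a\mapsto na$. By Lemma \ref{lem:D}, $D(\mu)=\mu$. Also, $\mu$ is a local diffeomorphism at $0_x$, so there is a smooth $\mu':E\to E$ with $\mu'\circ\mu=1$ near $0_x$. If $a\in E_x^\circ$ and $na=0$, then (\ref{eq:local}) gives
\[ \ell(a)=S(\mu')S(\mu)\ell(a)=S(\mu')\ell(na)=0. \]
Hence $a=0$. So the exponential map of the connected abelian Lie group $E_x^\circ$ is an isomorphism.

The Lie algebras of the groups $E_x^\circ$ form a vector bundle $\mathfrak e$, namely the kernel of $Tp$ along the zero section. The fibrewise exponential $\mathfrak e\to E$ is smooth, by the smooth dependence of integral curves on parameters. It is a map between submersions over $M$ and an open embedding on each fibre. So it is an open embedding, and its image is $E^\circ$.
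\end{proof}

So far $E_x$ could contain non-invertible elements, even in the closure of $E_x^\circ$, as the multiplicative monoid of $\R$ does. Linearization excludes this.

\begin{proposition}\label{prop:vb} We have $E=E^\circ$. Thus each $SM$ is a vector bundle over $M$, and each $S(f)$ is linear on fibres.
\end{proposition}
\begin{proof} We first observe that two fibre maps $f,g$ with values in $E^\circ$ which agree near the zero section have the same linearization. Indeed, put $h=f-g$, and choose a smooth $\psi:E\to\R$ which is $0$ on the zero section and $1$ on the support of $h$. Applying Lemma \ref{lem:D}(iii) to $F(a,b)=\psi(b)h(a)$ gives $D(h)=0$. Hence $D(f)=D(g)+D(h)=D(g)$.

Choose a smooth $\chi:E\to[0,1]$ which is $1$ near the zero section and has support in $E^\circ$. For $t\in\R$, define a fibre map by $f_t(a)=t\chi(a)a$ on $E^\circ$ and $f_t(a)=0$ elsewhere, and put $\rho_t=D(f_t)$. We have $f_s+f_t=f_{s+t}$, and $f_s\circ f_t=f_{st}$ near the zero section. So
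\[ \rho_0=0,\qquad \rho_s+\rho_t=\rho_{s+t}, \qquad \rho_s\circ\rho_t=\rho_{st}. \]
Therefore $\rho_1$ is idempotent, and its image $A_x=\rho_1(E_x)$ is a real vector space, with $t$ acting by $\rho_t$. In particular, $A_x$ consists of invertible elements.

Since $f_1$ is the identity near $0_x$, (\ref{eq:local}) shows that $\rho_1$ fixes $E_x^\circ$ pointwise. Thus $E_x^\circ\subseteq A_x$. Each $\rho_t$ is a smooth homomorphism, so $E_x^\circ$ is a vector subspace of $A_x$. The quotient $A_x/E_x^\circ$ is then a real vector space which injects into the set of components of a second countable Lie group. It is countable, and hence zero. So $E^\circ$ is the fixed point set of $\rho_1$, and is therefore closed as well as open.

We can now write $1=f^\circ+f'$, where the fibre map $f^\circ$ is the identity on $E^\circ$ and zero elsewhere, and $f'$ is zero on $E^\circ$ and the identity elsewhere. Define $F(a,b)=0$ if $b\in E^\circ$, and $F(a,b)=f'(a)$ otherwise. This map is smooth, vanishes when $a$ or $b$ is zero, and satisfies $F(a,a)=f'(a)$. So $D(f')=0$. Using the first paragraph, we conclude that
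\[ 1=D(1)=D(f^\circ)=D(f_1)=\rho_1. \]
Hence $E=E^\circ$. Finally, $S(f)$ is additive and continuous on fibres, and so is linear.
\end{proof}

\subsection{From Vector Bundles to Lie Algebras}

Put $V=S(\ast)$, which we now know to be a finite-dimensional vector space. The maps $x:\ast\to M$ and $!:M\to\ast$ give a natural splitting
\[ S_xM=V\oplus K(M,x), \qquad K(M,x)=\ker S(!). \]
Constant maps act as zero on $K$. Lemma \ref{lem:local} applies to the functor $S_xM$, so the dimension of $S_xM$ depends only on the dimension $n$ of $M$ at $x$. Call it $d(n)$.

\begin{lemma}\label{lem:dim} Either the tangent structure is isomorphic to the trivial one, or $K(\R,0)$ has dimension one and the inclusions of the axes induce an isomorphism $K(\R,0)^n\cong K(\R^n,0)$ for all $n$.
\end{lemma}
\begin{proof} By universality, $\ell$ identifies $S_xM$ with the kernel of $Sp:S_{0_x}(SM)\to S_xM$. This map is surjective, since it is split by $S0$. Hence
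\begin{equation}\label{eq:dim}
d(n+d(n))=2d(n).
\end{equation}

Let $z_i:\R^n\to\R^n$ set the $i$th coordinate to zero. The maps $S(z_i)$ are commuting idempotents on $S_0\R^n$. So $S_0\R^n=\bigoplus_{I\subseteq\{1,\dots,n\}}G_I$, where $S(z_i)$ is zero on $G_I$ for $i\in I$ and the identity for $i\notin I$. The retraction onto the coordinate subspace $\R^I$ identifies $G_I$ with the corresponding summand of $S_0\R^I$. So its dimension is a number $m_j$ depending only on $j=|I|$, and
\[ d(n)=\sum_j\binom nj m_j. \]
If $m_j>0$ for some $j\geq2$, then $d(n)\to\infty$, while (\ref{eq:dim}) gives $2d(n)\geq\binom{d(n)}{j}$. This is impossible. Thus $d(n)=m_0+m_1n$, and (\ref{eq:dim}) becomes $(m_1-1)d(n)=0$. So either $d=0$, in which case $p$ is invertible, or $m_1=1$. Since $G_\emptyset=V$, the latter gives the second alternative.
\end{proof}

For the rest of this subsection, assume the second alternative, and fix a basis vector $e$ of $K(\R,0)$.

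\begin{lemma} There is a natural linear isomorphism $T_xM\to K(M,x)$ which sends $\gamma'(0)$ to $S(\gamma)e$, for every pointed curve $\gamma:(\R,0)\to(M,x)$.
\end{lemma}
\begin{proof} For $f:(\R,0)\to(\R,0)$, define $\delta(f)\in\R$ by $S(f)e=\delta(f)e$. Then $\delta(\mathrm{id})=1$, $\delta(0)=0$, and $\delta(f\circ g)=\delta(f)\delta(g)$. Let $\iota_i:\R\to\R^n$ be the inclusion of the $i$th axis. The vectors $e_i=S(\iota_i)e$ form a basis of $K(\R^n,0)$. Applying the coordinate projections, we see that for a pointed curve $\gamma=(\gamma_1,\dots,\gamma_n)$ in $\R^n$,
\begin{equation}\label{eq:curve}
S(\gamma)e=\sum_i\delta(\gamma_i)e_i.
\end{equation}
So $\delta(F\circ\gamma)=\sum_i\delta(F\circ\iota_i)\delta(\gamma_i)$ for every $F:(\R^n,0)\to(\R,0)$. Taking $F$ to be addition and multiplication gives $\delta(f+g)=\delta(f)+\delta(g)$ and $\delta(fg)=0$.

It follows that $t\mapsto\delta(t\cdot\mathrm{id})$ is a unital ring endomorphism of $\R$, and hence is the identity. By Hadamard's lemma, $f(t)=f'(0)t+t\,h(t)$ with $h$ smooth and $h(0)=0$. Therefore $\delta(f)=f'(0)$. Now (\ref{eq:curve}) proves the lemma for $(\R^n,0)$. The general case follows by applying Lemma \ref{lem:local} to a chart. Naturality is clear from the formula.
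\end{proof}

We thus have a natural bijection $\Psi=(\tau,S(!)):SM\to TM\times V$ which is linear on fibres. We have not assumed that $S$ sends smooth families of maps to smooth families, so the smoothness of $\Psi$ needs a proof.

\begin{lemma}\label{lem:smooth} The map $\Psi$ is an isomorphism of vector bundles.
\end{lemma}
\begin{proof} It suffices to show that $\tau$ is smooth. For $f:M\to\R$, we have $Tf\circ\tau_M=\tau_\R\circ S(f)$, and the maps $Tf$ provide local coordinates on $TM$. So we may take $M=\R$. Write $\tau_\R(w)=(p(w),u(w))$. The function $u:S\R\to\R$ is linear on fibres and satisfies $u(S(f)w)=f'(p(w))u(w)$ for $f:\R\to\R$. We will show that $u$ is smooth on the members of a smooth frame.

The projections induce a smooth map $S(\R^2)\to S\R\times_VS\R$ of vector bundles over $\R^2$. It is bijective on fibres, as one sees through $\Psi$, so it is an isomorphism. Composing its inverse with $S$ of the addition map gives a smooth operation $\boxplus:S\R\times_VS\R\to S\R$. This operation covers addition on $\R$, preserves the $V$-component, and satisfies $u(w\boxplus w')=u(w)+u(w')$.

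Let $L\subseteq S\R$ be the line bundle $\ker S(!)$. Then $t\mapsto e\boxplus0_t$ is a smooth section of $L$ on which $u=1$. So $u$ is smooth on $L$.

Next, fix $a\in V$ and choose a smooth section $\sigma$ of $S\R$ with constant $V$-component $a$. It remains to show that $b=u\circ\sigma$ is smooth. Since $\sigma(t)\boxplus\sigma(t')-\sigma(t+t')$ is a smooth map into $L$, the function
\[ B(t,t')=b(t)+b(t')-b(t+t') \]
is smooth.

We claim that $b$ is continuous. Given $t_n\to t_0$, it suffices to find a subsequence along which $b(t_n)\to b(t_0)$. Choose bump functions $\beta_n$ with disjoint compact supports in $(0,2)$ such that $\beta_n=1$ near $1/n$. After passing to a subsequence, we may assume that $|t_n-t_0|\,\|\beta_n\|_{C^n}\leq2^{-n}$. Then $f=t_0+\sum_n(t_n-t_0)\beta_n$ is smooth, $f(1/n)=t_n$, $f(0)=t_0$, and $f'$ vanishes at $0$ and at each $1/n$. The vectors $w_n=S(f)\sigma(1/n)$ converge to $w_0=S(f)\sigma(0)$. They all have $V$-component $a$, and $u$ vanishes on each of them. So $\sigma(t_n)-w_n$ converges to $\sigma(t_0)-w_0$ in $L$, and applying $u$ proves the claim.

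Integrating the definition of $B$ over $t'\in[0,1]$ now gives
\[ b(t)=\int_0^1B(t,t')\,dt'+\int_t^{t+1}b-\int_0^1b. \]
So if $b$ is $C^r$ then it is $C^{r+1}$. Hence $b$ is smooth.
\end{proof}

After transport along $\Psi$, we may assume that $S$, $p$, $0$, and $+$ are those of Section \ref{sec:coords}. Only the lift and the flip remain to be found.

\begin{lemma}\label{lem:nat} Every natural transformation $TM\times V\to TM\times V'$ over $M$ which is additive on fibres has the form $s\oplus A:(v,a)\mapsto(sv,Aa)$, for a scalar $s$ and a linear map $A:V\to V'$.
\end{lemma}
\begin{proof} The transformation is smooth, so it is linear on fibres. Over $0\in\R$, it is a linear map $\R\oplus V\to\R\oplus V'$. This map commutes with scaling the first summand, so it has the stated form. Every element of $TM\times V$ is the image of an element of this fibre under some curve $\R\to M$.
\end{proof}

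\begin{proposition}\label{prop:normal} The tangent structure is isomorphic to $S_\g$ for a Lie algebra $\g$ with underlying vector space $V$.
\end{proposition}
\begin{proof} We begin with the lift. By universality and Lemma \ref{lem:nat}, $\ell(w)=(0,0,\theta w)$ with $\theta=s\oplus A$ invertible. The last coordinate of $S\ell(\ell(w))$ is $\theta^2w$. The last coordinate of $\ell_S(\ell(w))$ is $s\theta w$, because the $w_{12}$ coordinate of $S^2U$ is part of the tangent vector to $SU$. So (T4) gives $\theta=s\cdot1$. If $\varphi$ is multiplication by $r\neq0$, then $\varphi^{(2)}(w_1,w_2,w_{12})=(rw_1,rw_2,r^2w_{12})$, so transport along $\varphi$ replaces $s$ by $rs$. We may therefore assume that $\ell$ is as in (\ref{eq:lc}).

By naturality with respect to charts, the flip is determined by its components at the spaces $\R^n$, and these are independent of the point $x\in\R^n$. By (T3) and $c\circ c=1$, we have $c(w_1,w_2,w_{12})=(w_2,w_1,\gamma(w_1,w_2,w_{12}))$, where $\gamma$ is additive in $(w_1,w_{12})$ and also in $(w_2,w_{12})$. Since $c\circ\ell=\ell$, we have $\gamma(0,0,w)=w$. It follows that
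\[ \gamma(w_1,w_2,w_{12})=w_{12}+\beta(w_1,w_2), \]
where $\beta=\gamma(-,-,0)$ is bilinear. The equation $c\circ c=1$ says that $\beta$ is antisymmetric.

Now $\beta$ commutes with all linear maps $\R^n\to\R^m$. Commuting with scalings means that its $V$-component involves no input from $\R^n$, and that each term of its $\R^n$-component involves exactly one. A family of endomorphisms of the spaces $\R^n$ which commutes with all linear maps is a scalar. Hence
\[ \beta((v,a),(v',a'))=(\alpha(a)v'-\alpha(a')v,\,[a,a']) \]
for a linear form $\alpha$ and an antisymmetric bilinear operation $[-,-]$ on $V$, both independent of $n$. For $w\in W$, write $\alpha(w)$ for the value of $\alpha$ on the $V$-component of $w$.

We show that $\alpha=0$. Applying the formula for $c$ to the Euclidean space $S\R^n$, we get
\[ c_S(x_1,x_2,x_3;P,Q,R;w)=(x_1,x_3,x_2;\,Q,P,R+\beta(x_2,x_3);\,w+\alpha(x_2)Q-\alpha(x_3)P). \]
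The map $Sc$ is as in the proof of Lemma \ref{lem:lie}, with $\beta$ in place of the bracket. Using (\ref{eq:lifts}), we compute:
\begin{align*}
(c_S\circ Sc\circ\ell_S)(u,v,w)&=(0,0,u;\,v,0,0;\,w+\beta(u,v)+\alpha(u)v),\\
(S\ell\circ c)(u,v,w)&=(0,0,u;\,v,0,0;\,w+\beta(u,v)).
\end{align*}
So (T4) gives $\alpha=0$, and $c$ is as in (\ref{eq:lc}). By Lemma \ref{lem:lie}, $[-,-]$ is a Lie bracket.
\end{proof}

\subsection{Equivalence}

We can now assemble the two directions.

\begin{theorem}\label{thm:man} Every tangent structure on $\MAN$ is isomorphic either to the trivial one or to $S_\g$ for a finite-dimensional real Lie algebra $\g$. The morphisms $S_\g\to S_\h$ are the zero morphism and the maps $1\oplus A$, where $A:\g\to\h$ is a Lie algebra homomorphism.

In particular, $\g\mapsto S_\g$ is an equivalence from the groupoid of finite-dimensional real Lie algebras to the groupoid of non-trivial tangent structures on $\MAN$.
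\end{theorem}
\begin{proof} The first statement follows from Lemma \ref{lem:dim} and Proposition \ref{prop:normal}. By Lemma \ref{lem:nat}, a morphism has the form $\varphi=s\oplus A$, and then
\[ \varphi^{(2)}(w_1,w_2,w_{12})=(\varphi w_1,\varphi w_2,s\varphi w_{12}). \]
Compatibility with the lifts says that $\varphi=s\varphi$. So either $\varphi=0$ or $s=1$. When $s=1$, compatibility with the flips says that $A[a,a']=[Aa,Aa']$.
\end{proof}

Since $S_\g(\ast)=\g$, we also obtain:

\begin{corollary}\label{cor:cart} Every tangent structure on $\MAN$ has negatives. Up to isomorphism, the only ones which preserve the terminal object, and so the only Cartesian ones, are the trivial and the classical tangent structures. The classical one has no automorphism other than the identity.
\end{corollary}

\section{Tangent Structures on Affine Schemes}\label{sec:aff}

In this section, $k$ is a field and $\AFF_k$ is the category of affine $k$-schemes. We classify the tangent structures on $\AFF_k$ whose functor preserves all small limits. These include the representable ones of \cite{LL}, whose functors are right adjoints. We work with functors of points, so $R$ denotes a variable $k$-algebra.

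\subsection{From Frobenius Kernels to Tangent Structures}

The K\"ahler tangent structure has $T(\Spec A)=\Spec\Sym_A(\Omega_{A/k})$, or equivalently $TX(R)=X(R[\varepsilon])$. Its structure maps are induced by the usual maps between algebras of dual numbers; see \cite[Sections 3.1 and 4.1]{CL}.

Suppose that $k$ has characteristic $\mathfrak p>0$, and let $n=\mathfrak p^r$ with $r\geq1$. Then $\alpha_n(R)=\{b\in R\mid b^n=0\}$ is an ideal of $R$. Define
\[ W_r(R)=\{a+b\varepsilon\mid a\in R,\ b\in\alpha_n(R)\}, \qquad T_{[r]}X(R)=X(W_r(R)). \]
Then $T_{[r]}(\Spec A)$ is the closed subscheme of $T(\Spec A)$ on which $(da)^n=0$ for all $a\in A$, and $T_{[r]}$ preserves limits.

\begin{lemma}\label{lem:frob} The K\"ahler tangent structure restricts to a tangent structure with functor $T_{[r]}$.
\end{lemma}
\begin{proof} In $R[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)$, the $n$th power of an element is the $n$th power of its constant term. By induction, the $m$-fold iterate of $W_r$ is therefore the subalgebra of elements whose non-constant coefficients lie in $\alpha_n(R)$. The structure maps only move, add, or delete coefficients. So they preserve these subalgebras, and the equational axioms are inherited. The pullbacks in (T1) are preserved because all limits are.

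For (T5), write an element of $W_r(W_r(R))$ as $x+w_1\varepsilon_1+w_2\varepsilon_2+w_{12}\varepsilon_1\varepsilon_2$, with the indices as in Section \ref{sec:coords}. Then $\nu$ identifies $W_r(R)\times_RW_r(R)$ with the subalgebra $\{w_2=0\}$, which is the required equalizer.
\end{proof}

\subsection{From Tangent Structures to Modules}

Fix a tangent structure on $\AFF_k$ whose functor $S$ preserves limits. Then $W=S(\A^1)$ is a $k$-algebra scheme, and there is a natural map
\[ S(\Spec A)(R)\to\Hom_{k\text{-alg}}(A,W(R)),\qquad \xi\mapsto(f\mapsto S(f)\xi). \]
It is bijective when $A$ is a polynomial algebra on any set of generators. So it is bijective for every $A$, by taking a presentation. Thus $SX(R)=X(W(R))$ and $S^2X(R)=X(W(W(R)))$. The structure maps are determined by their components at $\A^1$, which are algebra homomorphisms.

Using $p$ and $0$, write $W(R)=R\oplus N(R)$, where $N=\Spec B$ is the kernel of $p$. The algebra homomorphism $+$ sends $(y,0)$ to $y$ and $(0,y')$ to $y'$, for $y,y'\in N(R)$. So it is the addition of $N(R)$, and $yy'=0$. Thus $W(R)$ is the split square-zero extension of $R$ by the $R$-module $N(R)$.

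Scalar multiplication on $N$ gives a grading $B=\bigoplus_{j\geq0}B_j$, where $b\in B_j$ when $b(ty)=t^jb(y)$. Since $0\cdot y=0$, we have $B_0=k$. Put $Q=B_+/B_+^2$, where $B_+=\bigoplus_{j>0}B_j$.

For a pointed affine scheme $Y$ with cotangent space $Q_Y$ at the base point, let $K(Y)$ be the fibre of $SY$ over that point. Lifts to a split square-zero extension are derivations, so
\[ K(Y)(R)=\Hom_k(Q_Y,N(R)). \]
In particular, $K(\A^1,0)=N$ and $K(N)(R)=\Hom_k(Q,N(R))$. Since $S$ preserves pullbacks and the terminal object, universality says that $\ell$ restricts to a natural isomorphism $K\to KK$. Cancelling this isomorphism in $S\ell\circ\ell=\ell_S\circ\ell$ gives $K(\ell_Y)=\ell_{K(Y)}$.

Each $b\in B_+$ is a pointed map $N\to\A^1$. As before, we define its linearization by composing with the lift:
\[ D(b)=K(b)\circ\ell_{\A^1}:N\to N. \]
The idempotence of linearization now takes the form
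\begin{equation}\label{eq:idem}
K(D(b))=KK(b)\circ K(\ell_{\A^1})=KK(b)\circ\ell_N=\ell_{\A^1}\circ K(b).
\end{equation}

\begin{lemma}\label{lem:N} If $N\neq0$, then $B$ is generated by one element $q\in B_1$, and $D(q)$ is multiplication by a non-zero scalar. The map $q$ identifies the module scheme $N$ with $\A^1$, or with $\alpha_n$ for a power $n>1$ of the characteristic of $k$.
\end{lemma}
\begin{proof} Since $B\neq k$ is graded, we have $Q\neq0$. Choose a homogeneous $q\in B_+$, of degree $j$ say, whose class $\bar q\in Q$ is non-zero. Let $u:Q\to Q$ be the linear map induced by $D(q)$. On $R$-points, (\ref{eq:idem}) says that
\[ \phi\circ u=\ell(\phi(\bar q))\qquad\text{for all }\phi\in\Hom_k(Q,N(R)). \]
Choose $R$ with $N(R)\neq0$. The right side vanishes when $\phi(\bar q)=0$, so the image of $u$ lies in $k\bar q$. As $\phi$ varies, the right side takes every value in $\Hom_k(Q,N(R))$, so $u$ is injective. Hence $Q=k\bar q$. It follows that $q$ generates $B$, so $B=k[q]$ or $B=k[q]/(q^n)$ with $n>1$.

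Evaluation at $\bar q$ is now an isomorphism $K(N)\to N$, so $D(q)$ is an automorphism of $N$. The lift $W(R)\to W(W(R))$ is an algebra homomorphism which fixes $R$. An element $t\in R$ acts on $\Hom_k(Q,N(R))\subseteq N(W(R))$ through the grading of $B$, that is, by multiplying $\phi(\bar q)$ by $t^j$. Therefore $D(q)(ty)=t^jD(q)(y)$, and $q\circ D(q)$ is homogeneous of degree $j^2$. But $q\circ D(q)$ generates $B$, so $j^2=j$. Thus $j=1$ and $q\circ D(q)=sq$ for some $s\in k^\times$.

The function $q(y+y')$ on $N\times N$ has degree one and restricts to $q$ on each factor, so it equals $q(y)+q(y')$. Hence $q$ embeds $N$ as a submodule of $\A^1$. If $B=k[q]/(q^n)$, then closure under addition requires $\binom ni=0$ in $k$ for $0<i<n$. This forces the characteristic to be positive and $n$ to be a power of it.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:aff} Up to isomorphism, the tangent structures on $\AFF_k$ whose functor preserves small limits are the trivial one, the K\"ahler one and, if $k$ has positive characteristic, the structures $T_{[r]}$ for $r\geq1$. No two of these are isomorphic, and the $T_{[r]}$ are not representable.
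\end{theorem}
\begin{proof} The listed structures exist by Lemma \ref{lem:frob}. Conversely, take a tangent structure as above. If $N=0$, then $p$ is invertible. Otherwise, Lemma \ref{lem:N} identifies $W(R)$ with $R[\varepsilon]$ or with some $W_r(R)$, compatibly with $p$, $0$, and $+$. It also shows that $\ell(x+w\varepsilon)=x+sw\,\varepsilon_1\varepsilon_2$ for some $s\in k^\times$. Replacing $q$ by $tq$ replaces $s$ by $ts$, so we may assume that $s=1$.

The flip is an algebra endomorphism of $W(W(R))$, and so is additive. The equations $c\circ S0=0_S$ and $c\circ c=1$ show that it interchanges $x+w\varepsilon_1$ and $x+w\varepsilon_2$. The equation $c\circ\ell=\ell$ shows that it fixes $w\,\varepsilon_1\varepsilon_2$. So it is the usual flip.

The listed structures have pairwise non-isomorphic schemes $N$. Finally, if $S$ were represented by $\Spec C$, then we would have $W(R)=R\otimes_kC$. For $T_{[r]}$, the equality $W_r(k)=k$ would give $C=k$, which is impossible since $T_{[r]}$ is not trivial.
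\end{proof}

\begin{remark}\label{rem:aff} The hypothesis on limits cannot be dropped, even in characteristic zero. For a finite-dimensional Lie algebra $\g$ over $k$, viewed as an affine space, the formulas of Section \ref{sec:coords} define a tangent structure $X\mapsto TX\times\g$ on $\AFF_k$. Indeed, the $m$th iterate of this functor is $T^mX\times\g^{2^m-1}$. So each axiom splits into the same axiom for $T$ and the computation of Lemma \ref{lem:lie} with $W=\g$. For $\g\neq0$, this structure does not preserve the terminal object.
\end{remark}

\section{Future Work}\label{sec:future}

Theorem \ref{thm:man} leaves nothing open for smooth manifolds, but the corresponding problem remains in several nearby categories:
\begin{itemize}
\item We have not classified \emph{all} tangent structures on affine schemes. By Remark \ref{rem:aff}, a natural next case is that of functors which preserve connected limits. Over a general base, we expect Lie algebroids to take the place of Lie algebras.
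\item The proof of Lemma \ref{lem:local} uses a manifold which typically has infinitely generated homology. It therefore does not apply to the subcategory of interiors of compact manifolds, where there may be tangent structures which are not local.
\item Cutoff functions were essential in Proposition \ref{prop:vb}. A classification for complex or real analytic manifolds would need a replacement for them.
\item For Banach or Fr\'echet manifolds, Lemma \ref{lem:D} still holds, but the dimension counts do not. It would be interesting to know whether the uniqueness in Corollary \ref{cor:cart} survives.
\end{itemize}

\end{document}
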